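# Thermal Quasiparticle Damping of Planar Jones-Roberts Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Jones-Roberts soliton in a planar Bose gas loses momentum to the thermal cloud. The existing decay laws follow from the stochastic projected Gross-Pitaevskii equation with its noise removed, and they single out energy damping as the leading mechanism. We show that the noise produces a third force of the same order in the interaction strength, because it populates Bogoliubov modes that scatter off the soliton. For rarefaction pulses we calculate this force at leading order in $\epsilon=\sqrt{1-v^2/c^2}$ and to all orders in the scattering potential. The result is expressed through the spectrum of a one-dimensional oscillator. It gives $\dot\epsilon\propto-\epsilon^2$, compared with $\epsilon^3\ln\epsilon$ for energy damping, so quasiparticle scattering is the dominant mechanism close to the speed of sound. The golden rule fails for this process however shallow the pulse is. In a strictly planar gas our rate needs no cutoff. It is linear in $T$ at high temperature and proportional to $T^6$ at low temperature, where the golden rule would give $T^2$.

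## I. Introduction

The planar Jones-Roberts solitons (JRS) form a family that connects slow vortex dipoles to fast rarefaction pulses [1,2]. They have been observed in a Bose-Einstein condensate [3], and their decay is the last step in the conversion of vortex energy into heat.

Krause and Bradley [4] calculated this decay from the stochastic projected Gross-Pitaevskii equation (SPGPE) [5], extending work on vortices [6]. They derived rates for number damping and energy damping and found that the latter prevails at high phase space density. They neglected the noise and left its influence as an open problem. More recently they pointed out that such estimates omit the thermal excitations below the cutoff [7]. They included these to second order in the coupling and applied the result to vortices.

Friction from quasiparticle scattering is well known for vortices [8] and for solitons in waveguides [9]. For a shallow pulse, the obvious estimate would combine the golden-rule Landau damping of planar sound [10] with the energy balance of a lump of the Kadomtsev-Petviashvili (KP-I) equation [11]. We find that second-order theories of this kind give the wrong coefficient. The relevant quasiparticles travel along the crest of the pulse, and their long passage exactly compensates for its small depth.

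Here we solve this scattering problem without expanding in the potential. This completes the decay law of fast pulses at first order in the interaction strength, and it changes the leading power of $\epsilon$ found in Ref. [4].

Section II recalls the soliton and the known rates. Section III derives the new force, compares the three mechanisms and gives the lifetime. Section IV concludes. The derivation is an asymptotic expansion within kinetic theory, and no simulations are used.

## II. Background

### A. Jones-Roberts solitons

We measure length in units of $\xi=\hbar/\sqrt{2m\mu}$, time in $\hbar/\mu$, momentum in $\hbar/\xi$, density in units of its background value $n_0$, and $k_BT$ in units of $\mu$. The Gross-Pitaevskii equation is

$$i\partial_t\psi=(-\Delta+|\psi|^2-1)\psi,\tag{1}$$

and the speed of sound is $c=\sqrt2$. We write $\psi=\sqrt n\,e^{i\theta}$, with flow velocity $\mathbf u=2\nabla\theta$. Equation (1) conserves the renormalised momentum

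$$P=\mathcal N\int d^2\mathbf r\,(n-1)\,\partial_x\theta,\qquad \mathcal N=n_0\xi^2=\frac1{2\tilde g}.\tag{2}$$

Here $\tilde g=\sqrt{8\pi}\,a_s/l_z$ is the interaction strength, $a_s$ the scattering length and $l_z$ the thickness of the cloud.

A JRS is a localised solution $\psi_s(x-vt,y)$ with $0<v<c$. It is even in $y$ and satisfies $\psi_s(-\mathbf r)=\psi_s^*(\mathbf r)$ [1].

### B. Rarefaction pulse

For $\epsilon\ll1$ the JRS becomes the KP-I lump [1,2]. In the comoving frame define

$$X=\sqrt{2/3}\,\epsilon x,\qquad Y=\sqrt{2/3}\,\epsilon^2y,\qquad D=1+X^2+Y^2.$$

At leading order,

$$\nu\equiv n-1=-\tfrac43\epsilon^2\,\partial_X^2\ln D,\qquad u_x=c\nu,\qquad u_y=O(\epsilon^3).\tag{3}$$

The momentum and the measurable interaction energy are [4]

$$P=\frac{8\sqrt2\pi}{3}\mathcal N\epsilon,\qquad E_{\rm int}=\frac{8\pi}{3}\mathcal N\epsilon.\tag{4}$$

### C. Stochastic projected Gross-Pitaevskii theory

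The SPGPE evolves the modes with wave number $q<q_c$ and couples them to a reservoir at rest [5]. Its two damping terms exert forces $F_\gamma$ (number damping) and $F_\varepsilon$ (energy damping) on a JRS. For a pulse they give [4]

$$\dot\epsilon|_\gamma=-2\gamma\epsilon,\qquad \dot\epsilon|_\varepsilon=-B\epsilon^3\Lambda,\tag{5}$$

$$B=\tfrac{64}{3}n_0a_s^2N_{\rm cut},\qquad \Lambda=2\ln\frac{\xi}{\epsilon l_z}+0.562.$$

Here $N_{\rm cut}\sim1$ is the occupation at the cutoff. The number damping strength obeys $\gamma<8N_{\rm cut}^2a_s^2/\lambda_{\rm th}^2$, where $\lambda_{\rm th}$ is the thermal wavelength [4].

Damping and noise together hold the field in the classical Gibbs state [5]. Far from the soliton, the Bogoliubov modes therefore have frequencies and occupations

$$\omega=q\sqrt{q^2+2},\qquad N(\omega)=T/\omega.\tag{6}$$

These occupations do not depend on the strength of the reservoir coupling. The noise therefore matters even when that coupling is weak.

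We work at weak coupling, $\mathcal N\gg1$, with $T$, $q_c$ and $l_z/\xi$ fixed. Then

$$n_0a_s^2=\frac{(l_z/\xi)^2}{32\pi\mathcal N},\qquad \frac1{n_0\lambda_{\rm th}^2}=\frac{T}{4\pi\mathcal N},\tag{7}$$

so that $B=O(\mathcal N^{-1})$ and $\gamma=O(\mathcal N^{-2})$.

We also treat a strictly planar gas, in which transverse excitations are frozen out. In that case no reservoir is needed: $N$ is the Bose function and $q_c=\infty$.

## III. Analytical Results

We first obtain the quasiparticle force at any velocity and then evaluate it for fast pulses. The main result is Eq. (22).

### A. Quasiparticle damping

Thermal fluctuations have relative amplitude $\mathcal N^{-1/2}$. At leading order they obey Eq. (1) linearised about the soliton, which is time independent in the comoving frame. Their damping, their mutual collisions and the recoil of the soliton all vanish as $\mathcal N\to\infty$.

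Scattering therefore conserves

$$\Omega(\mathbf q)=\omega(q)-vq_x.\tag{8}$$

Since $v<c$, we have $\Omega>0$, and quasiparticles cannot be created in pairs.

Let $S=1+\mathcal T$ be the unitary scattering matrix on a curve of constant $\Omega$, with its kernel normalised to the arc length $dq_\parallel$. The incident flux is $N\,d\Omega\,dq_\parallel/(2\pi)^2$, and the differential cross section is $2\pi|\mathcal T(\mathbf q',\mathbf q)|^2dq'_\parallel$.

A distant quasiparticle contributes $q_x$ to the conserved momentum (2). Each scattering event thus takes $q_x'-q_x$ from the soliton, and the mean drag is

$$F_q=\int\frac{d\Omega}{2\pi}\int dq_\parallel\,dq'_\parallel\,|\mathcal T|^2\,N(\Omega+vq_x)\,(q_x'-q_x).\tag{9}$$

This is the usual kinetic expression [8,9].

The map $\psi(\mathbf r,t)\to\psi^*(-\mathbf r,-t)$ leaves both Eq. (1) and the soliton invariant. It preserves $\mathbf q$ and exchanges incoming and outgoing waves. Hence $S^*=S^{-1}$, and $\mathcal T$ is symmetric. Symmetrising Eq. (9) gives

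$$F_q=\int\frac{d\Omega}{4\pi}\int dq_\parallel\,dq'_\parallel\,|\mathcal T|^2(q_x'-q_x)\big[N(\Omega+vq_x)-N(\Omega+vq_x')\big].\tag{10}$$

Because $N$ is decreasing, $F_q\ge0$.

The force $F_q$ is independent of $\mathcal N$, while $P\propto\mathcal N$. It therefore produces a decay rate of order $\mathcal N^{-1}$, the same order as energy damping. Thermal corrections to the reservoir forces contain both small factors and are of higher order. Thus

$$\dot P=-F_q-F_\varepsilon-F_\gamma.\tag{11}$$

At this order the rates of Ref. [4] are lower bounds for every velocity. We retain the higher-order force $F_\gamma$ only for comparison.

### B. Scattering by a rarefaction pulse

Write $\psi=\psi_s+e^{i\theta}f$ and $\Phi=(f,f^*)^T$, where $n$, $\theta$ and $\mathbf u$ now refer to the soliton. The linearised equation is $i\partial_t\Phi=\mathcal L\Phi$, with

$$\mathcal L=\Big(-\Delta+\frac{\Delta\sqrt n}{\sqrt n}\Big)\begin{pmatrix}1&0\\0&-1\end{pmatrix}+nM-i(\mathbf u-v\mathbf e_x)\cdot\nabla-\frac i2\nabla\cdot\mathbf u,\qquad M=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$

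Inserting Eq. (3) gives

$$\mathcal L=\mathcal L_0+\nu\,(M-ic\,\partial_x)+O(\epsilon^3),\tag{12}$$

where $\mathcal L_0$ describes the uniform gas.

The pulse has depth $\epsilon^2$, width $\epsilon^{-1}$ along $x$ and length $\epsilon^{-2}$ along $y$. A generic quasiparticle crosses its width and acquires a phase of order $\epsilon$. A *grazing* quasiparticle, with $\partial\Omega/\partial q_x=0$, traverses its length and acquires a phase of order one. The grazing quasiparticles determine the leading force (Appendix A).

Set $s=q^2$. The group velocity is $v_g=2(1+s)/\sqrt{s+2}$. At leading order the grazing wave vectors are $\mathbf q_*=q(\cos\alpha,\pm\sin\alpha)$, with $\cos\alpha=c/v_g$. The two signs contribute equally, and we take the upper one.

Expand $\Phi$ in the eigenvectors of $\mathcal L_0$ near $\mathbf q_*$. The negative-norm branch is detuned by $2\omega$, so its amplitude is $O(\epsilon^2)$ and its back-action is $O(\epsilon^4)$. On the positive-norm branch, the matrix element of $M$ is the static structure factor $q^2/\omega$. The envelope $\chi$ therefore obeys

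$$\big[\Omega(\mathbf q_*-i\nabla)-\Omega(\mathbf q_*)+G\nu\big]\chi=O(\epsilon^3),\qquad G=\frac{q^2}{\omega}+cq\cos\alpha.$$

The term linear in $\partial_x$ vanishes at $\mathbf q_*$. The terms of order $\epsilon^2$ give

$$(-iV\partial_y-b\,\partial_x^2+G\nu)\chi=0,$$

where $V=v_g\sin\alpha$ and $2b=\omega''\cos^2\alpha+(v_g/q)\sin^2\alpha$. With $Q=s^2+3s+3$, the coefficients are

$$V=q\sqrt{\frac{2(2s+3)}{s+2}},\qquad b=\frac{qQ}{(1+s)^2\sqrt{s+2}},\qquad G=\frac{q(2s+3)}{(1+s)\sqrt{s+2}}.\tag{13}$$

Along the grazing line, $\Omega=\omega s/(1+s)$, which gives $d\Omega=2bq\,dq$.

In the scaled coordinates, $\epsilon$ drops out:

$$ia\,\partial_Y\chi=-\partial_X^2\chi-2\sigma\,(\partial_X^2\ln D)\,\chi,\tag{14}$$

$$a=\sqrt{\frac32}\frac Vb=\frac{\sqrt{3(2s+3)}\,(1+s)^2}{Q},\qquad \sigma=\frac Gb=\frac{(2s+3)(1+s)}{Q}.\tag{15}$$

The coupling $\sigma$ lies between 1 and 2. Making the pulse shallower therefore does not make the scattering weaker.

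### C. Solution of the scattering problem

Equation (14) is a Schrödinger equation with $Y$ as time. Its potential is $\ell^{-2}$ times a function of $X/\ell$, where $\ell=\sqrt{1+Y^2}$. Since $\ell''=\ell^{-3}$, the lens transformation [12] removes the time dependence. Put

$$\tau=\arctan Y,\qquad z=\sqrt{\frac a2}\,\frac X\ell,\qquad \chi=\ell^{-1/2}e^{iaYX^2/4\ell^2}\phi(z,\tau).\tag{16}$$

Substitution gives $i\partial_\tau\phi=H\phi$ for $|\tau|<\pi/2$, with

$$H=-\frac12\partial_z^2+\frac{z^2}2+U(z),\qquad U=2\sigma\,\frac{z^2-a/2}{(z^2+a/2)^2}.\tag{17}$$

This is the generalised isotonic oscillator [13,14]. Denote its eigenstates by $|j\rangle$, with $j=0,1,\dots$ and parity $(-1)^j$. Write its eigenvalues as $j+\frac12+\delta_j$.

The potential in Eq. (14) is bounded by $4\sigma/\ell^2$, so the motion becomes free as $Y\to\pm\infty$. By stationary phase,

$$\chi\propto|Y|^{-1/2}e^{iaX^2/4Y}\,\hat\chi_\pm(aX/2Y),$$

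where $\hat\chi_+(k)$ and $\hat\chi_-(k)$ are the outgoing and incoming Fourier amplitudes. Comparison with Eq. (16) shows that $\phi(z,\pm\pi/2)\propto\hat\chi_\pm(\pm\sqrt{a/2}\,z)$, with constants independent of $\sigma$.

Scattering is therefore a reflection $\Pi:z\to-z$, followed by evolution under $H$ for a time $\pi$. The condition $S=1$ at $\sigma=0$ fixes the constant:

$$S=i\,e^{-i\pi H}\Pi=\sum_je^{-i\pi\delta_j}|j\rangle\langle j|,\qquad k=\sqrt{a/2}\,z.\tag{18}$$

The force involves the mean square momentum transfer. This is the squared Hilbert-Schmidt norm of the commutator $[k,S]$. Evaluating it in the basis $|j\rangle$ gives

$$\int dk\,dk'\,(k-k')^2|\mathcal T(k',k)|^2=\frac a2R(q),\tag{19}$$

$$R(q)=4\sum_{j,j'}|\langle j|z|j'\rangle|^2\sin^2\frac{\pi(\delta_j-\delta_{j'})}2.\tag{20}$$

The function $R$ is finite, and it is strictly positive for every $q>0$. Both facts follow from the shifts of the high levels, derived in Appendix B:

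$$\delta_j=\frac{\sigma(\sigma-a^2)}{2(aj)^{3/2}}+O(j^{-5/2}).\tag{21}$$

For finiteness, Eq. (20) gives $R\le4\pi^2\sum_j\delta_j^2\langle j|z^2|j\rangle$. Since $U$ is bounded, $\langle j|z^2|j\rangle=O(j)$, and the sum converges.

For positivity, suppose that $R=0$. Then $S$ commutes with $z$ and is a multiplication operator. But $S-1$ is compact because $\delta_j\to0$, and a compact multiplication operator vanishes. All $\delta_j$ would then be even integers. This contradicts Eq. (21), since $a^2/\sigma=3(1+s)^3/Q>1$ for $s>0$.

### D. Decay rate

Near a grazing point, $q_x-q_{*x}=\sqrt{2/3}\,\epsilon k$. We expand the occupations in Eq. (10), include both grazing points, and use Eq. (19) and $d\Omega=2bq\,dq$:

$$F_q=\frac{c\,\epsilon^2}{6\pi}\int d\Omega\,\Big(-\frac{dN}{d\omega}\Big)\,aR=\frac{\epsilon^2}{\sqrt3\pi}\int_0^{q_c}dq\,qV\Big(-\frac{dN}{d\omega}\Big)R.$$

With Eq. (4), this yields the decay law

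$$\boxed{\;\dot\epsilon|_q=-A\epsilon^2,\qquad A=\frac{\sqrt3}{8\pi^2\mathcal N}\int_0^{q_c}dq\,q^2\sqrt{\frac{2q^2+3}{q^2+2}}\,\Big(-\frac{dN}{d\omega}\Big)R(q).\;}\tag{22}$$

The coefficient $A$ is strictly positive and contains no adjustable parameter.

*Long waves.* At $q=0$ we have $a=\sigma=1$. Equation (14) is then the linear problem associated with KP-I, for which the lump is known to be transparent [15]. At the same point $H$ becomes the solvable oscillator of Ref. [13], with $\delta_0=-2$ and all other $\delta_j=0$. Equation (18) thus gives $S=1$, which checks both the coefficients (15) and the solution. Related maps between solvable oscillators, time-dependent potentials and KP wave functions appear in Ref. [16].

Perturbing about this point (Appendix C) gives

$$R\simeq Cq^4\quad(q\ll1),\qquad C\approx11.2.\tag{23}$$

*Short waves.* Appendix B gives

$$R\simeq R_B\Big(1-\frac{56}{33q^2}\Big)\quad(q\gg1),\qquad R_B=\frac{\pi^2(2q^2+3)}{(1+q^2)^2}.\tag{24}$$

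Here $R_B$ is the golden-rule value. It is largest at $q=0$, where the true $R$ vanishes.

*Classical field.* With the occupations (6), Eq. (22) becomes

$$A=\frac{\sqrt3\,J(q_c)}{2\pi\,n_0\lambda_{\rm th}^2},\qquad J(q_c)=\int_0^{q_c}dq\,\frac{\sqrt{2q^2+3}}{(q^2+2)^{3/2}}\,R(q).\tag{25}$$

The integral converges as $q_c\to\infty$.

*Strictly planar gas.* Here Eq. (22), with the Bose function, is the whole decay rate at leading order. For $T\gg1$ it reduces to Eq. (25) with $J(\infty)$. For $T\ll1$ we insert Eq. (23), set $\omega=\sqrt2q$, and use $\int\omega^6(-N')\,d\omega=720\,\zeta(6)T^6$. With the units of temperature restored,

$$A=\frac{\pi^4C}{56\,n_0\xi^2}\Big(\frac{k_BT}{\mu}\Big)^6,\qquad \epsilon\ll\frac{k_BT}{\mu}\ll1.\tag{26}$$

The golden rule would instead give $A=3\pi^2T^2/(32\mathcal N)$, which has the wrong power of temperature.

### E. Comparison between the damping mechanisms

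Combining Eqs. (5) and (22), a fast pulse in the SPGPE decays according to

$$\frac{\dot E_{\rm int}}{E_{\rm int}}=\frac{\dot\epsilon}{\epsilon}=-A\epsilon-B\epsilon^2\Lambda-2\gamma.\tag{27}$$

The three terms can be distinguished by their dependence on the interaction energy:

| Mechanism | Order in $\tilde g$ | $-\dot E_{\rm int}/E_{\rm int}$ | Decay when acting alone |
|---|---|---|---|
| Number damping [4] | $\tilde g^2$ | $2\gamma$ | $e^{-2\gamma t}$ |
| Energy damping [4] | $\tilde g$ | $B\epsilon^2\Lambda$ | $(t\ln t)^{-1/2}$ |
| Quasiparticle damping | $\tilde g$ | $A\epsilon$ | $t^{-1}$ |

Equations (7) and (25) give

$$\frac{\dot\epsilon|_q}{\dot\epsilon|_\varepsilon}=\frac{3\sqrt3\,J(q_c)}{16\pi N_{\rm cut}}\,\frac{k_BT}{\mu}\,\frac{\xi^2}{l_z^2}\,\frac1{\epsilon\Lambda}.\tag{28}$$

This ratio is independent of $\tilde g$ and diverges as $\epsilon\to0$. The SPGPE requires $k_BT\gtrsim\mu$, so within that theory high phase space density means small $\tilde g$. High phase space density therefore does not make the noise negligible, and it does not ensure that energy damping dominates.

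The bound on $\gamma$ gives

$$\frac{\dot\epsilon|_q}{\dot\epsilon|_\gamma}>\frac{\sqrt3\,J(q_c)}{N_{\rm cut}^2}\,\frac{\xi^2}{l_z^2}\,\mathcal N\epsilon.\tag{29}$$

This is large throughout the window of validity $\mathcal N^{-1/2}\ll\epsilon\ll1$ (Appendix A).

To indicate magnitudes, we interpolate between the limits (23) and (24):

$$R\approx R_B\,\frac{q^4}{q^4+\frac{56}{33}q^2+3\pi^2/C}.\tag{30}$$

This interpolation is an estimate without an error bound, and none of the preceding results depends on it. It gives $J(\sqrt3)\approx1.1$ and $J(\infty)\approx1.9$. The golden-rule value, $J(\infty)=\pi^3/2$, is about eight times too large.

As an example, take a cutoff energy of $3\mu$ and $N_{\rm cut}=1$, so that $k_BT\approx2.9\mu$. At $\epsilon=0.2$, the ratio (28) is then about $0.4$ for $l_z=\xi$ and about $1.3$ for $l_z=\xi/2$.

### F. Lifetime of a rarefaction pulse

As in Ref. [4], we define the lifetime as the time in which $E_{\rm int}$ halves:

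$$\Delta t=\frac\hbar\mu\int_{\epsilon_0/2}^{\epsilon_0}\frac{d\epsilon}{A\epsilon^2+B\epsilon^3\Lambda+2\gamma\epsilon}\;\le\;\frac{\hbar}{\mu A\epsilon_0}.\tag{31}$$

The lifetimes of Ref. [4] diverge as the reservoir couplings tend to zero, whereas this bound stays finite.

In a strictly planar gas the bound is attained, and $1/E_{\rm int}$ grows linearly in time. For $k_BT\gg\mu$,

$$\Delta t=\frac{2\pi\,n_0\lambda_{\rm th}^2}{\sqrt3\,J(\infty)\,\epsilon_0}\,\frac\hbar\mu.\tag{32}$$

## IV. Conclusions

Thermal quasiparticles damp a planar JRS at the same order in the interaction strength as energy damping. For fast rarefaction pulses we reduced their scattering to the oscillator (17) and obtained the rate (22). This rate exceeds energy damping by a factor that grows as $1/(\epsilon|\ln\epsilon|)$. Its experimental signature is a fractional decay rate proportional to $E_{\rm int}$. The transparency of the pulse to long phonons strongly reduces the coefficient and leads to the $T^6$ law (26).

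For vortex dipoles and intermediate velocities we have given only the general expression (10) and its sign. Evaluating it there requires the full two-dimensional scattering matrix. A precise value of $J$ needs only the one-dimensional eigenvalue problem (17), for which an algorithm is available [14].

## Appendix A: Validity of the expansion

We take $\mathcal N\to\infty$ first and $\epsilon\to0$ afterwards. At finite $\mathcal N$ and $T\sim1$, two conditions arise.

1. A grazing quasiparticle must survive its passage, which lasts a time $\epsilon^{-2}$. Its damping rate is $O(\mathcal N^{-1})$.
2. The pulse must decay slowly compared with its internal KP-I time $\epsilon^{-3}$. This requires $A\epsilon\ll\epsilon^3$.

Both hold when $\epsilon^2\gg1/\mathcal N$. The energy of the pulse is then also much larger than $T$, so fluctuations about the mean decay are small.

The terms dropped from Eq. (14) are of relative order $\epsilon$. Three groups of modes are not described by that equation. Power counting shows that each contributes less than the $O(\epsilon^2)$ force retained above.

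*Non-grazing modes.* These acquire a small phase, so first-order perturbation theory applies. The amplitude $|\mathcal T|$ is at most of the order of the depth times the area, $\epsilon^2\epsilon^{-3}$. The pulse supplies $\Delta q_y=O(\epsilon^2)$, and conservation of $\Omega$ then forces $\Delta q_x=O(\epsilon^2)$. Their contribution is therefore

$$\int dq_\parallel'\,|\mathcal T|^2\Delta q_x^2=O(\epsilon^4).$$

The crossover to grazing incidence is the convergent large-$j$ tail of Eq. (20). Transfers of order one are exponentially small because the profile is analytic.

*Modes with $\Omega\lesssim\epsilon^3$.* These have $|q_x|\lesssim\epsilon$ and $|q_y|\lesssim\epsilon^2$, so they do not resolve the pulse. Only $O(1)$ channels scatter, and each is limited by unitarity. Their contribution to Eq. (10) is $O(T\epsilon^3)$, up to a logarithm.

*Modes within $O(\epsilon)$ of the cutoff.* These feel the projector, but they form a fraction $O(\epsilon)$ of the grazing modes.

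The relative correction to Eq. (22) is thus of order $\epsilon$, up to a logarithm.

## Appendix B: High levels and short waves

*Level shifts.* The Bohr-Sommerfeld rule applies to Eq. (17) when $j\gg1$ or $a\gg1$. Let a bar denote the average over an orbit of the harmonic oscillator. The action at energy $E$ is

$$I=E-\overline U+\tfrac12\partial_E\overline{U^2}-\dots$$

Inverting this at $I=j+\frac12$ gives

$$\delta(I)=\overline U-\tfrac12\partial_I\big(\overline{U^2}-\overline U^{\,2}\big)+\dots\tag{B1}$$

The averages follow by differentiating $\overline{(z^2+w)^{-1}}=[w(w+2I)]^{-1/2}$ with respect to $w$ at $w=a/2$. With $r=(1+4I/a)^{-1}$,

$$\overline U=-\frac{4\sigma}{a}r^{3/2},\qquad \overline{U^2}=\frac{4\sigma^2}{a^2}\big(r^{1/2}+r^{3/2}-3r^{5/2}+5r^{7/2}\big).\tag{B2}$$

For $I\to\infty$, the higher powers of $U$ and the gradient corrections are $O(I^{-5/2})$. This gives Eq. (21). Its coefficient vanishes at $a=\sigma=1$, as the exact spectrum requires.

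*Golden rule.* The Fourier transform of the potential in Eq. (14) has modulus $8\pi\sigma p_X^2K_1(p)/p$, where $K_1$ is the modified Bessel function. At first order, $|\mathcal T|$ equals this modulus divided by $2\pi a$, evaluated at $p_X=k'-k$ and $p_Y=(k^2-k'^2)/a$. Since $dk\,dk'=a\,d^2p/(2|p_X|)$,

$$R_B=\frac{16\sigma^2}{a^2}\int_0^\infty p^4K_1^2\,dp\int_0^{2\pi}|\cos\vartheta|^5d\vartheta=\frac{16\sigma^2}{a^2}\cdot\frac{45\pi^2}{512}\cdot\frac{32}{15}=\frac{3\pi^2\sigma^2}{a^2}.\tag{B3}$$

*First correction.* For large $q$, the parameter $\beta=4\sigma/a^2\simeq4/(3q^2)$ is small. Equations (B1) and (B2) give

$$\delta'(I)=6\beta r^{5/2}-\tfrac32\beta^2\big(r^{5/2}+5r^{7/2}-35r^{9/2}+105r^{11/2}-64r^5\big)+O(\beta^3).$$

Semiclassically, $\langle j+h|z|j\rangle$ is the $h$-th Fourier coefficient $z_h$ of the orbit, and $\delta_{j+h}-\delta_j=h\delta'$. The definition of the action gives $\sum_hh^2|z_h|^2=I/(1+\delta')$. Hence

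$$R\simeq\pi^2\int_0^\infty dI\,\frac{I\,\delta'^2}{1+\delta'}=\frac{\pi^2a^2}{4}\Big(\frac34\beta^2-\frac{21}{22}\beta^3+\dots\Big),\tag{B4}$$

where we used $\int_0^\infty I\,r^p\,dI=a^2/[16(p-1)(p-2)]$.

The first term equals the exact second-order result (B3), so it has no quantum correction. Quantum corrections to the second term are of higher order in $1/a$. Thus $R\simeq R_B(1-14\beta/11)$, which is Eq. (24).

## Appendix C: Long waves

For small $s$, Eq. (15) gives $\sigma\simeq1+2s/3$ and $a\simeq1+4s/3$. With $\rho=z^2+\frac12$,

$$H=H|_{s=0}+\frac{2s}3W+O(s^2),\qquad W=\frac2\rho-\frac8{\rho^2}+\frac4{\rho^3}.$$

The unperturbed energies are $-\frac32,\frac32,\frac52,\dots$ [13]. The eigenfunctions are $\pi^{-1/4}e^{-z^2/2}p_j$, and the first five are

$$p_0=\frac1{\sqrt2\rho},\qquad p_1=\sqrt{\frac23}\,z\Big(1+\frac1\rho\Big),\qquad p_2=\rho-\frac1{2\rho},$$

$$p_3=\frac{2z}{\sqrt5}\Big(\rho-1-\frac1\rho\Big),\qquad p_4=\frac23\Big(\rho^2-3\rho+\frac1\rho\Big).$$

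All unperturbed shifts $\delta_j$ are even integers. Equation (20) therefore gives $R\simeq Cs^2$, with

$$C=\frac{8\pi^2}9\sum_{j<j'}z_{jj'}^2(d_j-d_{j'})^2,\qquad d_j=\langle j|W|j\rangle,\quad z_{jj'}=\langle j|z|j'\rangle.\tag{C1}$$

All integrals reduce to the moments $M_p=\pi^{-1/2}\int\rho^pe^{-z^2}dz$. Integration by parts gives

$$M_{p+1}=(p+1)M_p-\tfrac p2M_{p-1},$$

with $M_0=1$ and $M_{-1}=\eta\equiv\sqrt{2\pi e}\,\mathrm{erfc}(1/\sqrt2)=1.311359$. We find

$$d_0=\frac{2\eta}3,\quad d_1=\frac{2\eta-12}9,\quad d_2=\frac{6-5\eta}3,\quad d_3=\frac{52\eta-72}{15},\quad d_4=\frac{228-176\eta}{27}.$$

The nonzero terms among these levels are:

| $j,j'$ | $z_{jj'}^2$ | $z_{jj'}^2(d_j-d_{j'})^2$ |
|---|---|---|
| 0, 1 | $\eta^2/12$ | 0.5262 |
| 1, 2 | $(6-\eta)^2/24$ | 0.6717 |
| 2, 3 | $(4+\eta)^2/20$ | 0.0066 |
| 3, 4 | $4(6-\eta)^2/45$ | 0.0441 |
| 0, 3 | $(\eta-1)^2/10$ | 0.0123 |
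| 1, 4 | $(3-2\eta)^2/54$ | 0.0023 |

Every term of Eq. (C1) is nonnegative, so $C>11.08$. The next two levels, with $d_5=-0.1225$ and $d_6=-0.0688$, add about $0.1$. The later terms decrease rapidly, giving $C\approx11.2$.
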